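\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{note}[definition]{Note}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Standard elements and automorphisms\\
of generalized $q$-Onsager algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paul Terwilliger attached a Lusztig automorphism to each element $X$ for which
the ambient algebra is $X$-standard. We find all such elements in the
generalized $q$-Onsager algebras of right-angled Kac--Moody type. This class
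contains the $q$-Onsager algebra, its $S_3$-symmetric version, and every split
$\imath$quantum group of infinite type and rank two. The parameter $q$ is
transcendental. We show that an element satisfies a polynomial ad-condition
against each element of the algebra if and only if it is a polynomial in a
Lusztig translate of one generator. From this we obtain
(i) the standard elements;
(ii) all isomorphisms between two algebras in the class;
(iii) the automorphism group, which contains a right-angled Artin group with
finite index.
\end{abstract}

\section{Introduction}

Let $\F$ be an algebraically closed field of characteristic zero. Fix
$q\in\F$ transcendental over $\mathbb Q$, and a square root $q^{1/2}$.
Our algebras are associative, unital, and over $\F$. Write
$\theta(z)=z+z^{-1}$. Given an element $X$ of an algebra and a polynomial
$P=\sum c_{ab}\xi^a\eta^b$ in two commuting variables, let $P[X]$ be the map
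\[
Y\mapsto \sum c_{ab}X^aYX^b .
\]

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite and
nonempty. Let $d_i$ be positive integers such that $d_ia_{ij}=d_ja_{ji}$.
Put $q_i=q^{d_i}$, and $m_{ij}=-a_{ij}$ for $i\ne j$. Call $i,j$
{\it adjacent} if $a_{ij}<0$. For $m\in\N=\{0,1,\ldots\}$ put
$K_m=\{-m,2-m,\ldots,m\}$, and define $P_{i,m}\in\F[\xi,\eta]$ by
\begin{equation}\label{eq:P}
P_{i,m}\bigl(\xi,\theta(z)\bigr)=\prod_{k\in K_m}\bigl(\xi-\theta(q_i^kz)\bigr).
\end{equation}
The index $k=0$ contributes $\xi-\eta$, and a pair $\pm k\neq 0$ contributes
$\xi^2-\theta(q_i^k)\xi\eta+\eta^2+(q_i^k-q_i^{-k})^2$.

\begin{definition}\rm
The {\it generalized $q$-Onsager algebra} $\OO$ has generators
$\{B_i\}_{i\in I}$ and relations
\[
P_{i,m_{ij}}[B_i](B_j)=0\qquad\qquad (i\ne j).
\]
We call $\OO$ {\it right-angled} if each vertex is adjacent to some vertex,
and $a_{ij}a_{ji}\geq 4$ for all adjacent $i,j$.
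\end{definition}

\noindent Some background is in order. For $m_{ij}=0$ the relation says that
$B_i,B_j$ commute, and for $m_{ij}=2$ it is a $q$-Dolan/Grady relation.
Two vertices with $m_{ij}=m_{ji}=2$ and $d_i=d_j=1$ give the $q$-Onsager
algebra $\OO_q$ \cite{bas,qSerre}. A hexagon of such edges gives the
$S_3$-symmetric $q$-Onsager algebra $\mathbb O_q$ \cite{S3}. The algebras of
affine type were introduced in \cite{BB}. In general, $\OO$ is the split
quantum symmetric pair coideal subalgebra, or split $\imath$quantum group,
with its generators rescaled \cite{CLW,kolb}. We will work only from the
presentation above.
\medskip

\noindent The Lusztig automorphisms of $\OO_q$ are due to Baseilhac and Kolb
\cite{BK}. Terwilliger \cite{lus} traced their existence to a condition on a
single element: whenever an algebra is $X$-standard, $X$ yields an
automorphism. He also proved that the two Lusztig automorphisms of $\OO_q$
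generate a free group \cite{uaw}, and constructed six for $\mathbb O_q$
\cite{S3}. For Kac--Moody type in general, see \cite{zhang}.
Two questions remain after this work. Which elements $X$ satisfy the
condition? Are there any automorphisms besides those already constructed?
\medskip

\noindent We answer both questions for every right-angled $\OO$. The closest
earlier results that we know concern finite type. Yakimov \cite{yak} proved
the Andruskiewitsch--Dumas conjecture \cite{AD} on the automorphisms of
$U_q^+(\mathfrak g)$, where no braid symmetries occur. Wang \cite{wang}
studied the maps that automorphisms of $U_q(\mathfrak g)$ induce on the Cartan
torus and the center. Our arguments do not cover edges with
$a_{ij}a_{ji}\in\{1,2,3\}$.

\section{Statement of the main results}

From now on $\OO$ is right-angled. In Section \ref{sec:L} we describe the
Lusztig automorphism $L_i$ that corresponds to $B_i$. Let $\Gamma$ be the
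right-angled Artin group with generators $\{\sigma_i\}_{i\in I}$ and relations
$\sigma_i\sigma_j=\sigma_j\sigma_i$ for $a_{ij}=0$. It acts on $\OO$ by
$\sigma_i\mapsto L_i$. For $g\in\Gamma$ we call $g(B_j)$ a
{\it translate of type $j$}.

\begin{definition}\rm
An element $X$ of an algebra $S$ is {\it ad-algebraic} if for each $Y\in S$
there is a nonzero $P\in\F[\xi,\eta]$ with $P[X](Y)=0$.
\end{definition}

\noindent The algebra $S$ is $X$-standard in the sense of \cite{lus} exactly
when $P$ can always be taken of the form (\ref{eq:P}), with $m$ even and $q$
in place of $q_i$.

\begin{theorem}\label{thm:main}
An element of $\OO$ is ad-algebraic if and only if it is a polynomial in a
translate.
\end{theorem}

\begin{corollary}\label{cor:standard}
Let $T_n$ be the polynomial with $T_n(\theta(z))=\theta(z^n)$. For nonscalar
$X\in\OO$ the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $\OO$ is $X$-standard;
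\item[\rm (ii)] $X=\pm T_n(g(B_i))$, where $g\in\Gamma$, $i\in I$, $n\geq1$,
and $nd_ia_{ij}$ is even for all $j$.
\end{enumerate}
\end{corollary}

\noindent Let $\OO'$ be a second right-angled algebra over $\F$, and mark its
data $q',I',B'_a,\ldots$ with primes. Call an isomorphism $\OO'\to\OO$
{\it monomial} if it sends $B'_a\mapsto\pm B_{\pi(a)}$ for a bijection
$\pi:I'\to I$.

\begin{theorem}\label{thm:iso}
Each isomorphism $\OO'\to\OO$ is uniquely of the form $g\circ\psi$, with
$g\in\Gamma$ and $\psi$ monomial. A bijection $\pi$ comes from a monomial
isomorphism if and only if it matches the defining polynomials:
\[
P'_{a,\,m'_{ab}}=P_{\pi(a),\,m_{\pi(a)\pi(b)}}\qquad\qquad(a\ne b).
\]
In that case the signs are arbitrary. In particular, $\OO$ determines its
Cartan matrix up to relabeling.
\end{theorem}

\begin{corollary}\label{cor:aut}
Let $\Sigma\cong\Z_2^I$ be the group of sign changes $B_i\mapsto\pm B_i$.
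Let $D$ be the group of permutations of $I$ that preserve $(a_{ij})$ and
$(d_i)$. Then
\[
{\rm Aut}(\OO)=\Sigma\rtimes(\Gamma\rtimes D).
\]
\end{corollary}

\noindent For example, ${\rm Aut}(\OO_q)=(\Z_2^2\times\Gamma)\rtimes\Z_2$ with
$\Gamma$ free of rank two, and
${\rm Aut}(\mathbb O_q)=(\Z_2^6\times\Gamma)\rtimes D$ with $D$ dihedral of
order $12$.
\medskip

\noindent Here is the plan for Theorem \ref{thm:main}. We show that a
nonscalar ad-algebraic element has a single leading weight $\beta$, and we
prove a strict lower bound for $(\beta,\beta)$. We then compute how $L_i$
changes $\beta$. On the $\Gamma$-orbit we minimize a height. At the minimum,
the lower bound is violated unless the element is a polynomial in mutually
commuting generators.

\section{Some polynomial identities}

Fix $i\in I$ and $m\in\N$. Put $c_r=(1-q_i^{2r})(1-q_i^{2r-2m-2})$, which is
nonzero for $1\le r\le m$. Define $p_{-1}=0$, $p_0=1$ and
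\begin{equation}\label{eq:rec}
p_{r+1}=(\xi-q_i^{2r-m}\eta)\,p_r-c_r\,p_{r-1}\qquad\qquad(0\le r\le m).
\end{equation}
The monomials of $p_r$ have degrees among $r,r-2,\ldots$

\begin{lemma}\label{lem:kraw}
We have $p_{m+1}=P_{i,m}$. Moreover, a nonzero scalar multiple $G_{i,m}$ of
$p_m$ satisfies
\begin{equation}\label{eq:G}
G_{i,m}\bigl(\theta(q_i^kz),\theta(z)\bigr)=q_i^{k^2/2}z^k
\qquad\qquad(k\in K_m).
\end{equation}
\end{lemma}
\begin{proof}
After rescaling, (\ref{eq:rec}) is the recurrence of the dual $q$-Krawtchouk
polynomials \cite[Section 14.17]{KLS}. Explicitly, for $v=q_i^2$ and $k=2x-m$
with $0\le x\le m$,
\[
p_r\bigl(\theta(q_i^kz),\theta(z)\bigr)=(q_i^m/z)^r\,(v^{-m};v)_r
\sum_{l=0}^{x}\frac{(v^{-r};v)_l\,(v^{-x};v)_l\,(z^2v^{x-m};v)_l}
{(v^{-m};v)_l\,(v;v)_l}\,v^l .
\]
For $r=m+1$ this vanishes, giving all the roots of the monic polynomial
$p_{m+1}$. For $r=m$ the sum equals $(z^2v^{x-m})^x$ by the
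$q$-Chu--Vandermonde identity, and (\ref{eq:G}) follows.
\end{proof}

\begin{lemma}\label{lem:cong}
For $m,n\in\N$ the following hold.
\begin{enumerate}
\item[\rm (i)] Modulo $P_{i,m}$ we have $G_{i,m+2}\equiv G_{i,m}$ and
$G_{i,m}(\xi,\eta)G_{i,m}(\eta,\xi)\equiv1$.
\item[\rm (ii)] Modulo $P_{i,m}(\xi,\eta)$ and $P_{i,n}(\eta,\zeta)$ we have
\[
P_{i,m+n}(\xi,\zeta)\equiv0,\qquad
G_{i,m+n}(\xi,\zeta)\equiv G_{i,m}(\xi,\eta)\,G_{i,n}(\eta,\zeta).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In (ii) the quotient ring is free over $\F[\zeta]$ of rank $(m+1)(n+1)$. So it
is enough to check the congruences at the $(m+1)(n+1)$ distinct points
$\bigl(\theta(q_i^{k+l}z),\theta(q_i^lz),\theta(z)\bigr)$ with $k\in K_m$,
$l\in K_n$. There they follow from (\ref{eq:P}), (\ref{eq:G}). The same
method gives (i).
\end{proof}

\begin{lemma}\label{lem:cheb}
Let $p$ be a polynomial of degree $n\geq1$. Let $Z\in\F((z^{-1}))$ be the
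solution of $\theta(Z)=p(\theta(z))$ that has degree $n$. Suppose that
$p(\theta(\tau z))=\theta(\tau'Z)$ for nonzero $\tau,\tau'\in\F$, with $\tau$
not a root of unity. Then $p=\pm T_n$ and $\tau'=\tau^n$.
\end{lemma}
\begin{proof}
We have $Z(\tau z)=(\tau'Z(z))^{\pm1}$, and the exponent is $+1$ by degree.
Hence $\tau'=\tau^n$ and $Z=cz^n$. Since $\theta(Z)$ is invariant under
$z\mapsto z^{-1}$, we get $c=\pm1$.
\end{proof}

\section{The algebra $U$ and leading terms}

Let $Q=\bigoplus_i\Z\alpha_i$, with $(\alpha_i,\alpha_j)=d_ia_{ij}$.
For $\beta=\sum\beta_i\alpha_i$ with real coefficients put
\[
\gamma_i(\beta)=(\alpha_i,\beta)/d_i,\qquad\qquad
{\rm ht}\,\beta=\sum\beta_i .
\]
We order $Q$ coordinatewise. A subset of $I$ is {\it independent} if no two of
its elements are adjacent.

Let $U$ be the algebra with generators $\{F_i\}_{i\in I}$ and the quantum
Serre relations. These come from the relations of $\OO$ by keeping only the
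top part $\prod_{k\in K_m}(\xi-q_i^k\eta)$ of each $P_{i,m}$. The algebra $U$
is a $Q$-graded domain, in which $F_i$ has weight $|F_i|=\alpha_i$. Both $U$
and $\OO$ have an antiautomorphism $*$ that fixes the generators.
We use the following facts from \cite[Sections 1.2, 33.1]{Lu}.
There are linear maps $\partial_i^\pm$ on $U$ such that for homogeneous $u$,
\[
\partial_i^\pm(F_j)=\delta_{ij},\qquad\qquad
\partial_i^\pm(uu')=\partial_i^\pm(u)\,u'+q^{\pm(\alpha_i,|u|)}u\,\partial_i^\pm(u').
\]
They satisfy
$\partial_j^-\partial_i^+=q^{(\alpha_i,\alpha_j)}\partial_i^+\partial_j^-$.
An element killed by all the $\partial_i^+$, or by all the $\partial_i^-$, is
a scalar. There is a nondegenerate symmetric form on $U$ for which left
multiplication by $F_i$ is adjoint to $e_i=(1-q_i^2)\partial_i^+$.
For nonzero homogeneous $y\in U$ put
\[
\eps_i^\pm(y)=\max\{n:(\partial_i^\pm)^n(y)\ne0\}.
\]
Then $\eps_i^+(y)=\eps_i^-(y^*)$.

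Define the skew derivation $f_j$ of $U$ by
$f_j(u)=F_ju-q^{(\alpha_j,|u|)}uF_j$. For independent $J$, let $N_J$ be the
subalgebra generated by the elements $\bigl(\prod_{j\in J}f_j^{r_j}\bigr)(F_s)$
with $s\notin J$ and $r_j\in\N$. For $a\in\N^J$ write
$F^a=\prod_jF_j^{a_j}$. The next lemma is a form of \cite[Section 38.1]{Lu}.

\begin{lemma}\label{lem:N}
Let $J$ be independent, $j\in J$ and $s\notin J$.
\begin{enumerate}
\item[\rm (i)] We have $f_j^{m_{js}+1}(F_s)=0$ and
$e_jf_j^r(F_s)=c_rf_j^{r-1}(F_s)$, with $c_r$ formed from $q_j$ and $m_{js}$.
\item[\rm (ii)] The algebra $N_J$ is invariant under $e_j,f_j$ and is killed
by $\partial_j^-$. The map $f_j$ is locally nilpotent on $N_J$.
\item[\rm (iii)] We have $U=\bigoplus_aN_JF^a=\bigoplus_aF^aN_J$. If
$y=\sum u_aF^a$ is nonzero and homogeneous, then
$\eps_j^-(y)=\max\{a_j:u_a\ne0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first equation is the Serre relation. The second follows by induction
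from
\[
e_jf_j(u)=q_j^2f_je_j(u)+(1-q_j^2)\bigl(1-q^{2(\alpha_j,|u|)}\bigr)u .
\]
(ii) For $l\in J\setminus\{j\}$ the map $f_l$ commutes with
$e_j,f_j,\partial_j^-$. Also $\partial_j^-(u)=0$ implies
$\partial_j^-f_j(u)=0$. Now use (i) and the Leibniz rules.
\\
(iii) By (ii), $\sum_aN_JF^a$ is a subalgebra, so it equals $U$. For
$u\in N_J$, the map $\partial_j^-$ kills $uF^a$ if $a_j=0$. Otherwise it
lowers $a_j$ by one, up to a nonzero scalar. This gives directness and the
formula for $\eps_j^-$. The two decompositions are related by a triangular
change.
\end{proof}

Identify $U$ with its left multiplications on $U$, and write $E_i$ for the
operator $e_i$. Let $\mathcal K\subseteq{\rm End}(U)$ be generated by $U$ and
the $E_i$. This is the image of Kashiwara's boson algebra \cite{kas}. It is
$Q$-graded, with $|E_i|=-\alpha_i$. For homogeneous $u\in U$,
\begin{equation}\label{eq:Bu}
(F_i+E_i)\,u=q^{(\alpha_i,|u|)}u\,(F_i+E_i)+f_i(u)+e_i(u).
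\end{equation}
For a word $w$ in the alphabet $I$, let $F_w$ and $B_w$ be the corresponding
products of generators. Let $\OO_{\le\beta}$ be spanned by the $B_w$ with
$|F_w|\le\beta$. Fix a set of words $\mathcal W$ such that
$\{F_w\}_{w\in\mathcal W}$ is a basis of $U$. The following is known for
coideal subalgebras \cite{kolb}; we prove it for our presentation.

\begin{proposition}\label{prop:pbw}
There is an injective homomorphism $\OO\to\mathcal K$ with
$B_i\mapsto F_i+E_i$. The $B_w$ $(w\in\mathcal W)$ form a basis of $\OO$, and
those with $|F_w|\le\beta$ form a basis of $\OO_{\le\beta}$.
\end{proposition}
\begin{proof}
Let $s\ne i$ and $m=m_{is}$. By (\ref{eq:rec}), (\ref{eq:Bu}) and Lemma
\ref{lem:N}(i),
\begin{equation}\label{eq:pf}
p_r[F_i+E_i](F_s)=f_i^r(F_s)\qquad\qquad(0\le r\le m+1).
\end{equation}
So $P_{i,m}[F_i+E_i]$ kills $F_s$. Taking adjoints and using
$P_{i,m}(\eta,\xi)=\pm P_{i,m}(\xi,\eta)$, we see that it kills $E_s$. Thus
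the homomorphism exists. Each relation of $\OO$ is a Serre relation plus terms
of lower weight, so the stated sets span. The image of $B_w$ is $F_w$ plus
terms of lower weight, so these images are linearly independent for
$w\in\mathcal W$.
\end{proof}

We regard $\OO$ as a subalgebra of $\mathcal K$. Call an additive map
$\delta:Q\to\mathbb R$ {\it positive} if all $\delta(\alpha_i)>0$. Giving
$B_w$ the degree $\delta(|F_w|)$ defines a filtration of $\OO$ with associated
graded algebra $U$. In particular, $\OO$ is a domain and these degrees add
under multiplication.

\begin{lemma}\label{lem:ann}
Let $J$ be independent and $s\notin J$. For $j\in J$ let $\xi_j,\eta_j$ act on
$\OO$ as left and right multiplication by $B_j$. The annihilator of $B_s$ in
$\F[\xi_j,\eta_j:j\in J]$ is generated by the $P_{j,m_{js}}(\xi_j,\eta_j)$.
\end{lemma}
\begin{proof}
The quotient by these polynomials is spanned by the products
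$\prod_jp_{r_j}(\xi_j,\eta_j)\eta_j^{a_j}$ with $r_j\le m_{js}$. Such a
product sends $B_s$ to an element with leading term
$\bigl(\prod_jf_j^{r_j}\bigr)(F_s)F^a$. By Lemma \ref{lem:N} these terms are
nonzero and linearly independent.
\end{proof}

\section{The Lusztig automorphisms}\label{sec:L}

The algebra $\OO$ is graded by $Q/2Q$. We call an element {\it pure} if it is
homogeneous for this grading. We now adapt the construction of \cite{lus} to
arbitrary $m_{ij}$.

\begin{proposition}\label{prop:L}
Each pure element of $\OO$ is killed by some $P_{i,m}[B_i]$. There is an
automorphism $L_i$ of $\OO$ that acts as $G_{i,m}[B_i]$ on the kernel of
$P_{i,m}[B_i]$, for all $m$. Its inverse is $*L_i*$. If $a_{ij}=0$ then
$L_iL_j=L_jL_i$.
\end{proposition}
\begin{proof}
Denote the kernel by $\OO^{(m)}$. We have $B_i\in\OO^{(0)}$,
$B_s\in\OO^{(m_{is})}$ and $\OO^{(m)}\subseteq\OO^{(m+2)}$. By Lemma
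\ref{lem:cong}(ii), $\OO^{(m)}\OO^{(n)}\subseteq\OO^{(m+n)}$. This proves the
first assertion. If $m-n$ is odd, then the ideal $(P_{i,m},P_{i,n})$ contains
a nonzero polynomial in $\eta$, so $\OO^{(m)}\cap\OO^{(n)}=0$. By Lemma
\ref{lem:cong}, $L_i$ is well defined and multiplicative, and its inverse is
given by the polynomials $G_{i,m}(\eta,\xi)$. If $a_{ij}=0$, then $L_i$ and
$L_j$ fix both $B_i$ and $B_j$. For any other $s$, both composites send $B_s$
to $G_{i,m_{is}}[B_i]\,G_{j,m_{js}}[B_j](B_s)$.
\end{proof}

For $m=2$ one finds
\[
G_{i,2}=1+\frac{(\xi-\eta)(q_i\xi-q_i^{-1}\eta)}{(q_i-q_i^{-1})(q_i^2-q_i^{-2})},
\]
so for $\OO_q$ we recover the automorphisms of \cite{BK,lus}. In general,
$L_i(B_s)$ is pure of degree $\alpha_s+m_{is}\alpha_i$. Therefore translates
are pure, and $\Gamma$ normalizes $\Sigma$.

\begin{lemma}\label{lem:flip}
Let $s\ne j$, $m=m_{js}$ and $Y_r=p_r[B_j](B_s)$. For $0\le r\le m$, the
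antiautomorphism $\rho=*L_j^{-1}$ sends $Y_r$ to a nonzero multiple of
$Y_{m-r}$.
\end{lemma}
\begin{proof}
We have $\rho(Y_0)=L_j(B_s)=\kappa_0Y_m$ with $\kappa_0\ne0$. Put
$\kappa_{r+1}=-q_j^{2r-m}c_{m-r}\kappa_r$. Apply $\rho$ to
\[
B_jY_r-q_j^{2r-m}Y_rB_j=Y_{r+1}+c_rY_{r-1}.
\]
Using $Y_{m+1}=0$ and $c_{m-r+1}=q_j^{2m-4r+2}c_r$, we get
$\rho(Y_r)=\kappa_rY_{m-r}$ by induction on $r$.
\end{proof}

\section{$q$-Finite elements of $U$}

The aim of this section is Proposition \ref{prop:key}, the lower bound
announced in Section 2.

\begin{definition}\rm
A nonzero element $x$ of an algebra $S$ is {\it $q$-finite} if each $y\in S$
is killed by $P[x]$ for some nonzero {\it homogeneous} $P$. A domain $S$ is
{\it toric} if each nonzero element survives under some homomorphism from $S$
to a quantum torus whose commutation constants are integer powers of $q$.
\end{definition}

\noindent In a toric algebra any finite set of nonzero elements survives under
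a single homomorphism; consider their product.

\begin{lemma}\label{lem:gr}
Let $X$ be an element of a filtered algebra. Assume that $X$ is $q$-finite, or
that $X$ is ad-algebraic and has positive degree. Then the leading term of $X$
is $q$-finite in the associated graded algebra.
\end{lemma}
\begin{proof}
Lift a homogeneous element $y$ to $Y$, and take the terms of top degree in
$P[X](Y)=0$. This shows that $y$ is killed by the top homogeneous part of $P$,
evaluated at the leading term of $X$. For a sum of homogeneous elements,
multiply the polynomials.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $x$ be $q$-finite in a toric algebra $S$. Then the powers of $x$ form an
Ore set. On $S[x^{-1}]$ the map $y\mapsto xyx^{-1}$ is diagonalizable, and its
eigenvalues are integer powers of $q$.
\end{lemma}
\begin{proof}
Since $S$ is a domain, factors $\xi$ and $\eta$ may be dropped from $P$. The
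equation $P[x](y)=0$ then gives $x^ny\in Sx$ and $yx^n\in xS$, where
$n=\deg P$. So the localization exists, and conjugation by $x$ is locally
finite on it.

Suppose $xa=cax$ with $a\ne0$. Multiplying by a power of $x$, we may assume
$a\in S$. Map to a quantum torus in which $x,a$ survive, and compare leading
monomials. This shows that $c$ is a power of $q$.

Suppose that in addition $xb=c(a+b)x$; again we may assume $a,b\in S$. Embed
the torus in its skew field of Mal'cev--Neumann series. There
$x(a^{-1}b)x^{-1}=a^{-1}b+1$. This is impossible, because the constant term
is a trace. (For this use of the constant term, compare \cite{AlDu}.) So there
are no nontrivial Jordan blocks.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $x$ be $q$-finite in a toric algebra $S$. If $zx=x'z$ with $x',z\in S$ and
$z\ne0$, then $x'\in\F x$.
\end{lemma}
\begin{proof}
The eigenspaces in Lemma \ref{lem:diag} form a $\Z$-grading of the domain
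$S[x^{-1}]$, in which $x$ has degree zero. Compare the highest degrees in
$zx=x'z$, and then the lowest degrees. We find that $x'$ has degree zero, so
it commutes with $x$. Now $P[x](z)=0$ reads $P(x,x')z=0$. Factor the
homogeneous polynomial $P$ into linear factors.
\end{proof}

We recall Feigin's homomorphisms; see \cite[Introduction]{ber}. Given a
sequence $(i_1,\ldots,i_\ell)$ in $I$, take the quantum torus with relations
$t_lt_k=q^{(\alpha_{i_k},\alpha_{i_l})}t_kt_l$ for $k<l$. There is a
$Q$-graded homomorphism $\Psi$ from $U$ to this torus with
$\Psi(F_i)=\sum_{i_k=i}t_k$. The coefficient of
$t^b=t_1^{b_1}\cdots t_\ell^{b_\ell}$ in $\Psi(y)$ is a nonzero multiple of
$(y,F_{i_1}^{b_1}\cdots F_{i_\ell}^{b_\ell})$. Consequently $U$ is toric.
Moreover, an element that survives for one sequence survives for every
sequence containing it as a subsequence.

\begin{proposition}\label{prop:homog}
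Every $q$-finite element of $U$ is homogeneous.
\end{proposition}
\begin{proof}
Let the sequence be a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$ in the
Weyl group. Let $v_\lambda$ be the highest weight vector of the integrable
simple module with highest weight $\lambda$. Put $\lambda_{\ell+1}=\lambda$
and $\lambda_k=s_{i_k}\lambda_{k+1}=\lambda_{k+1}-a_k\alpha_{i_k}$.

Following \cite[Section 3]{ber}, we use extremal vectors to show that
$t^a\in\Psi(U)$. The vector
$F_{i_1}^{b_1}\cdots F_{i_\ell}^{b_\ell}v_\lambda$ is nonzero of weight
$w\lambda$ when $b=a$, and only then. Indeed,
$F_{i_2}^{b_2}\cdots F_{i_\ell}^{b_\ell}v_\lambda$ lies in the Demazure module
with lowest weight $\lambda_2$, so $b_1\geq a_1$. Also $\lambda_2$ is the top
of its $\alpha_{i_1}$-string, so $b_1=a_1$; now repeat. The form on $U$
therefore identifies the matrix coefficient from $v_\lambda$ to the weight
$w\lambda$ with an element whose image under $\Psi$ is a nonzero multiple of
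$t^a$.

We have $t^at_l=q^{n}t_lt^a$, where
\[
n=\bigl((\lambda-\lambda_{l+1})-(\lambda_l-w\lambda),\alpha_{i_l}\bigr)
=(\lambda+w\lambda,\alpha_{i_l}).
\]
Let $x$ be $q$-finite, with nonzero components of weights $\beta,\beta'$.
Suppose both survive under $\Psi$. Apply Lemma \ref{lem:normal} in $\Psi(U)$
with $z=t^a$. We get $(\lambda+w\lambda,\beta-\beta')=0$ for all dominant
$\lambda$. So $\nu=\beta-\beta'$ satisfies $w\nu=-\nu$.

For adjacent $i,j$ the product $s_is_j$ has infinite order, so $s_i,s_j$ are
never both right descents of one element. Hence any reduced sequence remains
reduced after appending either $i$ or $j,i$. It follows that every sequence is
a subsequence of a reduced one. It also follows that for each $i$ we can
choose $w$ so that the previous paragraph applies to both $w$ and $ws_i$. Thus
$s_i\nu=\nu$ for all $i$. Now $\nu=w\nu=-\nu$, so $\beta=\beta'$.
\end{proof}

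For independent $J$, let $S_J=\bigoplus_aN_JZ^a$ be obtained from $N_J$ by
adjoining commuting variables $\{Z_j\}_{j\in J}$ with
$Z_ju=q^{(\alpha_j,|u|)}uZ_j$. Given positive reals $\omega_j$, assign to
$N_JF^a$ the degree $\sum\omega_ja_j$. This filters $U$, with associated
graded algebra $S_J$.

\begin{lemma}\label{lem:SJ}
Let $\sum u_{\mu,a}Z^a$ be $q$-finite in $S_J$, where $|u_{\mu,a}|=\mu$. Then
for each $j\in J$, the number $\gamma_j(\mu)$ is the same for all the nonzero
terms.
\end{lemma}
\begin{proof}
The maps $\Psi$ are graded, so they extend to $S_J$ when the $Z_j^{\pm1}$ are
adjoined to the torus. Hence $S_J$ is toric. Apply Lemma \ref{lem:normal} with
$z=Z_j$.
\end{proof}

\begin{lemma}\label{lem:jump}
For nonzero homogeneous $y\in U$ we have
$\eps_j^+(y)+\eps_j^-(y)\geq\gamma_j(|y|)$.
\end{lemma}
\begin{proof}
Write $\gamma=\gamma_j(|y|)$. If $u\in N_{\{j\}}$ and $\gamma_j(|u|)=k$, then
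$(\xi-q_j^k\eta)[F_j]$ sends $uF_j^a$ to $f_j(u)F_j^a$. So by Lemma
\ref{lem:N}, $y$ is killed by a product of factors $(\xi-q_j^k\eta)[F_j]$ with
$k\geq\gamma-2\eps_j^-(y)$. Using $*$, it is also killed by such a product
with $-k\geq\gamma-2\eps_j^+(y)$. Two coprime binary forms generate an ideal
that contains a power of $\eta$. Since $U$ is a domain, the two products must
share a factor.
\end{proof}

Let $x\in U$ be $q$-finite of weight $\beta$. By Lemma \ref{lem:diag}, the
domain $V=U[x^{-1}]$ is graded by $Q\times\Z$, with components
\[
V_{\mu,n}=\{y:\ |y|=\mu,\quad xy=q^{(\beta,\mu)-n}yx\}.
\]
For $y\ne0$ let $h(y)$ be the largest $n$ that occurs in $y$, and put
$h(0)=-\infty$. Then $h(yy')=h(y)+h(y')$ and $h(x)=(\beta,\beta)$.

\begin{lemma}\label{lem:mono}
For $i\in I$ and $y\in U$,
\[
h(\partial_i^+y)\le h(y),\qquad\qquad h(\partial_i^+x)<h(x).
\]
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_i$, and let $\partial$ be the extension of the skew
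derivation $\partial_i^+$ to $V$. Write $\partial x=\sum_ru_rx$ with
$u_r\in V_{-\alpha,r}$. For $y\in V_{\mu,n}$ let $\partial_{(r)}y$ be the
component of $\partial y$ in $V_{\mu-\alpha,n+r}$. Applying $\partial$ to
$xy=q^{(\beta,\mu)-n}yx$ gives
\[
\partial(x)\,y+q^{(\alpha,\beta)}x\,\partial(y)
=q^{(\beta,\mu)-n}\bigl(\partial(y)\,x+q^{(\alpha,\mu)}y\,\partial(x)\bigr).
\]
Move $x$ to the right in each term, and separate the components. The result is
\begin{equation}\label{eq:inner}
(1-q^{-r})\,\partial_{(r)}y=u_ry-q^{(\alpha,\mu)}yu_r .
\end{equation}
Take $r=0$ and $y=u_0$. Then $(1-q_i^{-2})u_0^2=0$, so $u_0=0$.

Suppose that some $u_r$ with $r>0$ is nonzero, and take the largest such $r$.
By (\ref{eq:inner}), $\partial_{(r')}=0$ for $r'>r$. So
$\partial_{(r)}^nx$ is a homogeneous component of $\partial^nx$. From
(\ref{eq:inner}) and $xu_r=q^{-(\alpha,\beta)-r}u_rx$ we obtain by induction
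\[
\partial_{(r)}^nx=\Biggl(\,\prod_{k=0}^{n-1}
\frac{1-q^{-r}q_i^{-2k}}{1-q^{-r}}\Biggr)u_r^nx .
\]
This is never zero, whereas $\partial^nx=0$ for large $n$. Hence $u_r=0$ for
all $r\geq0$. Both inequalities follow, the first in view of
(\ref{eq:inner}).
\end{proof}

\begin{proposition}\label{prop:key}
Let $x\in U$ be $q$-finite of weight $\beta$. Let $J$ be independent, and
assume that $\beta$ is not supported on $J$. Then
\[
(\beta,\beta)>2\sum_{j\in J}d_j\,\eps_j^+(x)\,\eps_j^-(x).
\]
\end{proposition}
\begin{proof}
Write $x=\sum u_aF^a$ with $u_a\in N_J$. Note that
$\gamma_j(|u_a|)=\gamma_j(\beta)-2a_j$. So by Lemmas \ref{lem:gr} and
\ref{lem:SJ}, for each choice of positive $\omega_j$ exactly one $a$ with
$u_a\neq0$ maximizes $\sum\omega_ja_j$. The set of choices is connected, so
this $a$ is always the same. It therefore dominates the other exponents, and
$a_j=\eps_j^-(x)$.

The element $\prod_j(\partial_j^-)^{a_j}(x)$ is nonzero and has nonzero
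weight. So some nonempty product of maps $\partial_i^+$ sends it to a nonzero
scalar. The maps $\partial^+_i$ and $\partial^-_j$ commute up to scalars.
Hence the same product sends $x$ to a nonzero element of weight
$\sum a_j\alpha_j$, which is a multiple of $F^a$. By Lemma \ref{lem:mono},
\[
(\beta,\beta)=h(x)>h(F^a)=\sum_{j\in J}\eps_j^-(x)\,h(F_j).
\]

It remains to show that $h(F_j)\geq2d_je$, where $e=\eps_j^+(x)$. We have
\[
\prod_n\bigl(\xi-q^{(\beta,\alpha_j)-n}\eta\bigr)[x]\,(F_j)=0,
\]
where $n$ runs over the degrees that occur in $F_j\in V$. Apply $*$ and take
leading terms in $S_{\{j\}}$. The leading term $y$ of $x^*$ lies in
$N_{\{j\}}Z_j^e$, so $Z_jy=q^{(\beta,\alpha_j)-2d_je}yZ_j$. Therefore one of
the degrees $n$ equals $2d_je$.
\end{proof}

\section{The leading weight}

\begin{lemma}\label{lem:lead}
Let $X\in\OO$ be nonscalar and ad-algebraic. There is a unique
$\beta=\beta(X)$ such that $X\in\OO_{\le\beta}$ and the component $x$ of $X$
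in $\mathcal K$ of weight $\beta$ is nonzero. The element $x$ is a $q$-finite
element of $U$.
\end{lemma}
\begin{proof}
Expand $X$ in the basis $\{B_w\}_{w\in\mathcal W}$. By Lemma \ref{lem:gr} and
Proposition \ref{prop:homog}, each positive $\delta$ is maximized at exactly
one of the weights that occur. The positive $\delta$ form a connected set, so
this weight is independent of $\delta$. Hence it dominates the others.
\end{proof}

We call $\beta(X)$ the {\it leading weight} and $x$ the {\it leading term}.
We abbreviate $\gamma_j(X)=\gamma_j(\beta(X))$ and
$\eps_j^\pm(X)=\eps_j^\pm(x)$.

\begin{proposition}\label{prop:twist}
For nonscalar ad-algebraic $X$ and $j\in I$,
\[
\beta(L_j^{\pm1}X)=\beta(X)+\bigl(2\eps_j^\pm(X)-\gamma_j(X)\bigr)\alpha_j .
\]
\end{proposition}
\begin{proof}
The case $X\in\F[B_j]$ is immediate, so exclude it. Using $*$, it is enough to
treat $L_j^{-1}$. The maps $L_j^{\pm1}$ preserve the number of letters $s$ in
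a word, for each $s\ne j$. So only the coefficient of $\alpha_j$ can change.
Put $\gamma=\gamma_j(X)$ and $\rho=*L_j^{-1}$. We must show that
$\gamma_j(\rho X)=4\eps_j^-(X)-\gamma$.

Filter $\OO$ by the number of letters other than $j$. Replacing each $B_s$
$(s\ne j)$ by $F_s$ in the basis elements $B_w$ leaves them linearly
independent. So the associated graded algebra is the subalgebra $R$ of
$\mathcal K$ generated by $B_j$ and these $F_s$. Put $N=N_{\{j\}}$. By
(\ref{eq:Bu}), (\ref{eq:pf}) and Lemma \ref{lem:N} we have
$R=\bigoplus_aNB_j^a$. The image $\overline X$ of $X$ in $R$ is $q$-finite by
Lemma \ref{lem:gr}. Write
\[
\overline X=\sum_{(a,k)\in M}u_{a,k}B_j^a,\qquad\qquad
0\ne u_{a,k}\in N,\quad\gamma_j(|u_{a,k}|)=k .
\]
The weights $|u_{a,k}|$ agree with $\beta(X)$ away from $j$. Therefore
$\gamma=\max_M(2a+k)$. By Lemma \ref{lem:N}(iii), $\eps_j^-(X)$ is the largest
$a$ at which this maximum is attained.

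The map $\rho$ acts on $R$ and fixes $B_j$. By Lemma \ref{lem:flip}, it
preserves $N$ and changes $k$ to $-k$. Hence
$\gamma_j(\rho X)=\max_M(2a-k)$.

For $-1<t<1$, assign to $uB_j^a$ the degree $2a+t\gamma_j(|u|)$. By
(\ref{eq:Bu}) this filters $R$, with associated graded algebra $S_{\{j\}}$. By
Lemmas \ref{lem:gr} and \ref{lem:SJ}, exactly one pair $(a,k)\in M$ maximizes
$2a+tk$. This pair is then independent of $t$. Letting $t\to1$ we get
$2a+k=\gamma$ and $a=\eps_j^-(X)$. Letting $t\to-1$ we get
$\gamma_j(\rho X)=2a-k=4a-\gamma$.
\end{proof}

\begin{corollary}\label{cor:grow}
Let $X$ be as above, with $\gamma_j(X)<0$. For $n\in\Z$ we have
$\beta(L_j^nX)=\beta(X)+c\alpha_j$ with $c\geq|n|\,|\gamma_j(X)|$.
\end{corollary}
\begin{proof}
For $n=\pm1$ this follows from Proposition \ref{prop:twist}. By that
proposition and Lemma \ref{lem:jump}, the second differences of $c$ as a
function of $n$ are nonnegative.
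\end{proof}

\section{The ad-algebraic elements of $\OO$}

\begin{lemma}\label{lem:edge}
Let $\beta$ have nonnegative coefficients, and let $i,s$ be adjacent. Then
\[
2\gamma_s(\beta)+m_{si}\gamma_i(\beta)\le0 .
\]
If equality holds, then no third vertex in the support of $\beta$ is adjacent
to $i$ or $s$.
\end{lemma}
\begin{proof}
The left side equals
$(4-m_{si}m_{is})\beta_s-\sum_{l\ne i,s}(2m_{sl}+m_{si}m_{il})\beta_l$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $X\in\OO$ be nonscalar and ad-algebraic. Then for some $g\in\Gamma$ and
some independent $J$, the element $g(X)$ is a polynomial in
$\{B_j\}_{j\in J}$.
\end{proposition}
\begin{proof}
For $\beta\geq0$ in $Q$ and independent $J$, put
\[
\beta^J=\beta-\tfrac12\sum_{j\in J}\gamma_j(\beta)\alpha_j .
\]
For $j\in J$ we have $\gamma_j(\beta^J)=0$, and the coefficient of $\alpha_j$
in $\beta^J$ is $\frac12\sum_{s\notin J}m_{js}\beta_s$. So $\beta^J$ has
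coefficients in $\frac12\N$, and depends only on the $\beta_s$ with
$s\notin J$.

Choose $Y\in\Gamma X$ and an independent $J$ that minimize
${\rm ht}\,\beta(Y)^J$. The maps $L_j^{\pm1}$ $(j\in J)$ leave this number
unchanged. So we may also assume that none of them lowers
${\rm ht}\,\beta(Y)$. Write $\beta=\beta(Y)$. For $j\in J$,
\[
2\eps_j^\pm(Y)\geq\gamma_j(\beta)\geq0 .
\]
The first inequality is from Proposition \ref{prop:twist}. The second comes
from comparing $J$ with $J\setminus\{j\}$.

If $\beta$ is supported on $J$ then we are done, since
$Y\in\OO_{\le\beta}$. Suppose it is not. By Proposition \ref{prop:key},
\[
(\beta^J,\beta^J)=(\beta,\beta)-\tfrac12\sum_{j\in J}d_j\gamma_j(\beta)^2>0 .
\]
So $\gamma_s(\beta^J)>0$ for some $s$, and $s\notin J$. By Lemma
\ref{lem:edge} applied to $\beta^J$, the vertex $s$ is adjacent to no vertex
of $J$. Thus $J\cup\{s\}$ is independent, and
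$\beta^{J\cup\{s\}}=\beta^J-\frac12\gamma_s(\beta^J)\alpha_s$ has smaller
height. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:L}, $B_i$ is ad-algebraic. If $P\ne0$ and $p$ is any
polynomial, then $p(\xi),p(\eta)$ are algebraically dependent modulo $P$. So
every polynomial in a translate is ad-algebraic.

Conversely, let $X$ be nonscalar and ad-algebraic. By Proposition
\ref{prop:descent} we may assume that $X$ is a polynomial in
$\{B_j\}_{j\in J}$, with $J$ independent. Substitute $\theta(z_j)$ for $B_j$
to get a nonconstant Laurent polynomial $\chi$. Let $\mathcal E$ be the ring
of Laurent polynomials in the $z_j$ that are algebraic over $\F(\chi)$.

Let $s\notin J$ and choose $k_j\in K_{m_{js}}$ for $j\in J$. By Lemma
\ref{lem:ann}, the substitution $z_j\mapsto q_j^{k_j}z_j$ $(j\in J)$ sends
$\chi$ to a nonconstant element that is algebraically dependent on $\chi$. So
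it maps $\mathcal E$ onto $\mathcal E$. Each $j\in J$ is adjacent to some
$s\notin J$. Taking the quotient of two substitutions, we see that
$\mathcal E$ is invariant under the change $z_j\mapsto q_j^2z_j$ of one
variable. Hence $\mathcal E$ is spanned by monomials. Any two of these are
algebraically dependent, so the exponents of $\chi$ lie on a line through the
origin. Since $\chi$ is invariant under each inversion $z_j\mapsto z_j^{-1}$,
this line is a coordinate axis. So $X$ is a polynomial in one generator.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:standard}]
Assume (i). By Theorem \ref{thm:main} we may take $X=p(B_i)$, with $p$ of
degree $n\geq1$. Let $s$ be adjacent to $i$, and let $Z$ be as in Lemma
\ref{lem:cheb}. By Lemma \ref{lem:ann},
$p(\theta(q_i^{m_{is}}z))=\theta(q^{2r}Z)$ for some $r\in\Z$. Lemma
\ref{lem:cheb} gives $p=\pm T_n$ and $nd_im_{is}=2r$.

Assume (ii), with $g=1$ and $p=\pm T_n$. Each pure element is killed by some
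$P_{i,m}[B_i]$ with $nd_im$ even. Let $P$ be the polynomial (\ref{eq:P})
formed with $q$ and $nd_im$. Comparing roots, $P_{i,m}$ divides
$P(p(\xi),p(\eta))$. This gives (i).
\end{proof}

\section{The translates}

Let $Y$ be a translate. If $\gamma_s(Y)<0$ and $n\ne0$, we call the step
$Y\to L_s^nY$ an {\it ascent with label $s$}. By Corollary \ref{cor:grow}, an
ascent raises the height of the leading weight.

\begin{lemma}\label{lem:ascent}
After an ascent with label $s$ we have $\gamma_i<0$ for all $i$ adjacent to
$s$. For no $i\in I$ does an ascent decrease $|\gamma_i|$.
\end{lemma}
\begin{proof}
The ascent adds $c\alpha_s$ with $c\geq|\gamma_s|$. So $\gamma_s$ becomes at
least $|\gamma_s|$. If $a_{is}=0$ then $\gamma_i$ is unchanged. If $i$ is
adjacent to $s$ then $\gamma_i$ drops by $m_{is}c>0$, and by Lemma
\ref{lem:edge},
\begin{equation}\label{eq:drop}
m_{is}c\geq m_{is}|\gamma_s|\geq\tfrac12m_{is}m_{si}\gamma_i\geq2\gamma_i
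\qquad\qquad\mbox{if }\gamma_i>0.
\end{equation}
The assertions follow.
\end{proof}

Let $\Gamma_j$ be the subgroup generated by the $\sigma_i$ with $a_{ij}\geq0$.
It fixes $B_j$.

\begin{lemma}\label{lem:nf}
Each $g\in\Gamma$ can be written as
$\sigma_{s_r}^{n_r}\cdots\sigma_{s_1}^{n_1}g_0$, where $g_0\in\Gamma_j$ and
every step of
\[
B_j\to L_{s_1}^{n_1}B_j\to\cdots\to g(B_j)
\]
is an ascent. If $i\ne j$ and $\gamma_i(g(B_j))>0$, we can arrange that
$s_r=i$.
\end{lemma}
\begin{proof}
Suppose $g$ has such an expression, and put $Y=g(B_j)$. We find one for
$\sigma_i^{\pm1}g$. If $\gamma_i(Y)<0$, append an ascent. Otherwise consider
the last step whose label is $i$ or adjacent to $i$.

If there is no such step, then $a_{ij}=\gamma_i(Y)\geq0$, and
$\sigma_i^{\pm1}$ can be absorbed into $g_0$. If there is one, then its label
is $i$ by Lemma \ref{lem:ascent}. Every later label $s$ has $a_{is}=0$. For
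such $s$, the map $L_i$ does not affect $\gamma_s$ and $L_s$ does not affect
$\gamma_i$. So this step can be moved to the end, and all the steps remain
ascents. Now change its exponent by $\pm1$, deleting it if the exponent
becomes zero. This argument also proves the last assertion.
\end{proof}

\begin{corollary}\label{cor:stab}
If $g(B_j)=\pm B_k$, then $k=j$ and $g\in\Gamma_j$. Hence $\pm Y$ determines
the type of a translate $Y$. If $g\in\Gamma$ acts as a monomial automorphism,
then $g=1$.
\end{corollary}
\begin{proof}
Ascents raise the height, so $r=0$ in Lemma \ref{lem:nf}. For the last
assertion, $g$ lies in every $\Gamma_j$. So $g$ is fixed by each retraction
$\Gamma\to\Gamma_j$ that kills the other generators. The composite of these
retractions is trivial, because each vertex has a neighbor.
\end{proof}

\begin{proposition}\label{prop:min}
Let $Y$ be a translate of type $j$, let $i\ne j$, and suppose
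$P_{i,m}[B_i](Y)=0$. Then $m\geq m_{ij}$. The inequality is strict if $Y$ is
reached from $B_j$ by a sequence of ascents whose last label is adjacent to
$i$.
\end{proposition}
\begin{proof}
The polynomial $G_{i,m}$ has degree $m$. So by Proposition \ref{prop:twist},
\begin{equation}\label{eq:m}
m\geq2\eps_i^\pm(Y)-\gamma_i(Y).
\end{equation}
For the first assertion we may replace $Y$ by any $L_i^nY$. So by Lemma
\ref{lem:nf} we may assume $\gamma_i(Y)\le0$. Then
$m\geq|\gamma_i(Y)|\geq|\gamma_i(B_j)|=m_{ij}$ by Lemma \ref{lem:ascent}.

Now let the last ascent be $Y'\to Y=L_s^nY'$, with $s$ adjacent to $i$. Write
$\beta(Y)=\beta(Y')+c\alpha_s$. We have $\gamma_i(Y)<0$ and
$|\gamma_i(Y)|\geq|\gamma_i(Y')|\geq m_{ij}$. Suppose $m=m_{ij}$. By
(\ref{eq:m}) we get $\eps_i^\pm(Y)=0$ and $|\gamma_i(Y)|=|\gamma_i(Y')|$.
Hence $\gamma_i(Y')>0$, and equality holds throughout (\ref{eq:drop}) for
$Y'$.

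The support of $\beta(Y')$ contains $i$. It is connected, because the label of
an ascent is adjacent to the current support. By the equality case of Lemma
\ref{lem:edge}, this support lies in $\{i,s\}$, and so does that of
$\beta(Y)$. Next, $c=|\gamma_s(Y')|$, so $n=\pm1$ and $\gamma_s(Y)=c$.
Proposition \ref{prop:twist}, applied to $Y'=L_s^{\mp1}Y$, gives
$\eps_s^\mp(Y)=0$. Thus the leading term of $Y$ is killed by
$\partial_l^\mp$ for all $l\in I$. This is impossible, since it is not a
scalar.
\end{proof}

\section{Isomorphisms}

In this section $\varphi:\OO'\to\OO$ is an isomorphism. Let $H=\Sigma\Gamma$,
a subgroup of ${\rm Aut}(\OO)$. Up to sign, $H$ sends a translate to a
translate of the same type.

\begin{lemma}\label{lem:gen}
For $a\in I'$, the element $\varphi(B'_a)$ is a translate up to sign.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:main} we may assume $\varphi(B'_a)=p(B_i)$. Then
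$B'_a=p(\varphi^{-1}B_i)$, and comparing degrees in $\OO'$ gives $\deg p=1$.
Let $s$ be adjacent to $i$. The element $B_s$ is killed by a product of maps
$P'_{a,n}[p(B_i)]$. By Lemma \ref{lem:ann}, the hypothesis of Lemma
\ref{lem:cheb} holds with $\tau=q_i^{m_{is}}$. So $p=\pm T_1$.
\end{proof}

\begin{lemma}\label{lem:conj}
Suppose $\varphi(B'_a)=B_i$.
\begin{enumerate}
\item[\rm (i)] We have $\varphi L'_a\varphi^{-1}\in H$.
\item[\rm (ii)] If a translate is killed by $P'_{a,n}[B_i]$, then it is killed
by $P_{i,m}[B_i]$ for some $m\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $s\ne i$ and $m=m_{is}$. By Lemma \ref{lem:gen}, $\varphi^{-1}(B_s)$
is pure. So $B_s$ is killed by some $P'_{a,n}[B_i]$, and $P_{i,m}$ divides
$P'_{a,n}$ by Lemma \ref{lem:ann}. Thus for each $k\in K_m$ there is
$k'\in K_n$ with $q_i^k=(q'_a)^{k'}$. Taking $s$ adjacent to $i$, we see that
$q_i^2=(q'_a)^{2r}$ for a nonzero $r\in\frac12\Z$. Then always $k'=rk$.

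Let $C_k$ be the curve $z\mapsto(\theta(q_i^kz),\theta(z))$. The curves $C_k$
and $C_l$ meet where $z^2=q_i^{-k-l}$. For $k\in K_m$, the restriction of
$G'_{a,n}$ to $C_k$ is $(q'_a)^{(rk)^2/2}z^{rk}$.

We claim that $r\in\Z$. Take $s$ adjacent to $i$. If $m$ is odd, use $k=1$.
If $m$ is even, then $G'_{a,n}$ equals $1$ on $C_0$ and a multiple of $z^{2r}$
on $C_2$. These agree at both points $z=\pm q_i^{-1}$, so $2r$ is even.

Now let $s\neq i$ be arbitrary. On $C_k$ we have
$G'_{a,n}=\pm(q_i^{k^2/2}z^k)^r$. The function $(q_i^{k^2/2}z^k)^r$ is nowhere
zero, and for all $k\in K_m$ it is the restriction of the same power of
$G_{i,m}(\xi,\eta)$ or $G_{i,m}(\eta,\xi)$. Any two of the curves meet, so the
sign does not depend on $k$. Hence
$\varphi L'_a\varphi^{-1}(B_s)=\pm L_i^r(B_s)$, which proves (i).
\\
(ii) The translate is also killed by some $P_{i,l}[B_i]$. Since $\OO$ is a
domain, it is killed by the monic greatest common divisor of $P_{i,l}$ and
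$P'_{a,n}$ in $\F(\eta)[\xi]$. A common root $\theta(q_i^kz)$ has
$|k|\le|rk|\le n$. So this divisor divides $P_{i,m}$ for some $m\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $\pi(a)$ be the type of $\pm\varphi(B'_a)$. Composing $\varphi$ with an
element of $H$ does not change $\pi$, and for any one $a$ we can arrange in
this way that $\varphi(B'_a)=B_{\pi(a)}$. So
$\varphi\Gamma'\varphi^{-1}\subseteq H$ by Lemma \ref{lem:conj}(i).

By Lemma \ref{lem:gen} for $\varphi^{-1}$, each $B_i$ has the form
$\pm\varphi(g'B'_a)$ with $g'\in\Gamma'$. Hence $B_i$ has type $\pi(a)$. So
$\pi$ is surjective. By symmetry $|I|=|I'|$, and $\pi$ is a bijection. By
Lemma \ref{lem:conj}(ii) and Proposition \ref{prop:min},
\[
m'_{ab}\geq m_{\pi(a)\pi(b)}\qquad\qquad(a\ne b).
\]
Sum over all pairs, and compare with the same sum for $\varphi^{-1}$. We find
that equality holds for every pair. From now on identify $I'$ with $I$ by
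$\pi$.

We show by induction on $|\Omega|$ that for each $\Omega\subseteq I$, some
$\psi\in H\varphi$ satisfies $\psi(B'_i)=\pm B_i$ for all $i\in\Omega$. Assume
this for $\Omega$, and let $j\notin\Omega$. Among all such $\psi$, choose one
for which the translate $Y=\pm\psi(B'_j)$ has a leading weight of least
height. Suppose $Y\ne\pm B_j$. By Lemma \ref{lem:nf}, $Y$ is reached from
$B_j$ by a nonempty sequence of ascents. Let the last one be $L_s^n$.

If $s$ is adjacent to no vertex of $\Omega$, then $L_s^{-n}\psi$ contradicts
the choice of $\psi$. If $s$ is adjacent to $i\in\Omega$, adjust a sign so
that $\psi(B'_i)=B_i$. By Lemma \ref{lem:conj}(ii), $P_{i,m}[B_i](Y)=0$ for
some $m\le m_{ij}$. This contradicts Proposition \ref{prop:min}. So
$Y=\pm B_j$, and the induction is complete.

Taking $\Omega=I$ and absorbing the signs, we obtain the factorization. It is
unique by Corollary \ref{cor:stab}. Finally, each $P_{i,m}$ is monic in $\xi$
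and satisfies $P_{i,m}(-\xi,-\eta)=\pm P_{i,m}(\xi,\eta)$. So the criterion
for a monomial isomorphism follows from Lemma \ref{lem:ann}.
\end{proof}

\noindent To get Corollary \ref{cor:aut}, take $\OO'=\OO$. For $m>0$ the
equation $P_{i,m}=P_{j,m}$ forces $d_i=d_j$. So the monomial automorphisms
form the group $\Sigma\rtimes D$. The group $D$ permutes the $L_i$, and
$\Gamma$ normalizes $\Sigma$.

\begin{note}\rm
Three ideas from elsewhere guided the proof, although we use no results from
their sources. The function $h$ imitates the invariant $\widetilde\Lambda$ of
Kang, Kashiwara, Kim and Oh \cite{KKKO}. Proposition \ref{prop:key} was
suggested by Crawley-Boevey's formula \cite{CB}, by which a rigid module $M$
over a preprojective algebra, with dimension vector $\beta$, has
$(\beta,\beta)=2\dim{\rm End}(M)$. The idea of minimizing the harmonic
extension $\beta^J$ rather than $\beta$ itself is adapted from the work on
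Artin groups in \cite{harm}.
\end{note}

\end{document}
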